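\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\stc}[1]{\mathrm{stc}(#1)}
\newcommand{\STC}{\textsf{STC}}
\newcommand{\KSTC}[1]{\ensuremath{#1\text{-}\mathsf{STC}}}
\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\tikzset{
  ter/.style={draw,rectangle,minimum size=6.5mm,inner sep=0pt},
  non/.style={draw,circle,minimum size=6.5mm,inner sep=0pt},
  used/.style={very thick},
  unused/.style={thick,dotted}}
\newcommand{\gadget}[2]{%
\begin{tikzpicture}[font=\small]
  \node[ter,label=above:{$K$}]   (sx) at (-1.3,1.3) {};
  \node[non,label=above:{$4$}]   (x)  at (0,1.3)    {$x$};
  \node[ter,label=above:{$K-1$}] (y)  at (1.3,1.3)  {$y$};
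  \node[ter,label=above:{$K-1$}] (z)  at (2.6,1.3)  {$z$};
  \node[ter,label=below:{$K-2$}] (a)  at (0,0)      {$a_t$};
  \node[non,label=below:{$3$}]   (b)  at (1.3,0)    {$b_t$};
  \node[non,label=below:{$3$}]   (c)  at (2.6,0)    {$c_t$};
  \node[ter,label=below:{$K$}]   (sc) at (3.9,0)    {};
  \draw[unused] (sx)--(x) (c)--(sc);
  \draw[#1] (x)--(a) (y)--(b) (z)--(c);
  \draw[#2] (a)--(b) (b)--(c);
\end{tikzpicture}}

\title{A Simpler Hardness Proof for the\\ Minimum Spanning Tree Congestion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deleting an edge from a spanning tree of a graph $G$ splits the vertices into two parts, and the number of edges of $G$ between these parts is the congestion of the deleted edge. Problem \KSTC{K} asks whether $G$ has a spanning tree in which no edge has congestion above $K$. Luu and Chrobak showed that it is \NP-complete for every fixed $K\ge 5$. We give a short proof of their theorem, by a reduction from three-dimensional matching in which each triple is represented by a three-vertex path. The reduction uses no edge weights and covers all $K\ge 5$ at once. Its correctness follows from a degree count and one construction of edge-disjoint paths.
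\end{abstract}

\section{Introduction}
\label{sec: introduction}

A spanning tree $T$ of a graph $G$ can serve as a routing network for $G$, with each edge of $G$ sent along the tree path that joins its endpoints. The \emph{congestion} of a tree edge counts the edges routed through it. In the \emph{spanning tree congestion problem}, \STC, formalized by Ostrovskii~\cite{ostrovskii}, one chooses $T$ to make the largest congestion as small as possible. L\"owenstein~\cite{lowenstein} proved that this is \NP-hard.

Our subject is the decision problem \KSTC{K}, which asks whether congestion at most $K$ can be achieved, for a constant $K$. Otachi, Bodlaender and van Leeuwen~\cite{otachi2010} solved it in linear time for $K\le 3$ and proved it \NP-complete for $K\ge 10$. The hardness threshold was lowered to $8$ by Bodlaender et al.~\cite{bodlaender2012}, and then to $5$ by Luu and Chrobak~\cite{luu}. Recent papers~\cite{atalig-two,otachi2026} list the case $K=4$ as open, and we do not address it here.

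The proof in~\cite{luu} is, to our knowledge, the only one that reaches $K=5$. It starts from a bounded-occurrence version of SAT. Its graphs have weighted and \emph{double-weighted} edges, the latter having a weight that depends on whether the edge is in the tree, and such edges have to be simulated by ordinary ones. Each variable gets a gadget with five vertices and seven weighted edges. The intended tree is checked in six configurations of this gadget, and the converse implication takes a sequence of eight claims. The same paper has a second reduction with a shorter analysis, but that one requires $K\ge 6$.

\myparagraph{Our contributions}
We give a simpler proof of the main theorem of~\cite{luu}.

\begin{theorem}[Luu and Chrobak~\cite{luu}]\label{thm: main}
Problem \KSTC{K} is \NP-complete for each constant integer $K\ge 5$.
\end{theorem}

The proof, in Section~\ref{sec: proof}, builds a simple unweighted graph directly, so no simulation of weights is needed. The intended spanning tree consists of short paths hanging from a root, and its congestion can be read off from vertex degrees. For the converse, one argument shows that certain paths with at most two edges cannot occur in a tree of congestion at most $K$, and this is enough to recover a solution. The only outside result we use is the textbook \NP-completeness of three-dimensional matching with at most three occurrences of each element.

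The reduction preserves planarity away from the root. It therefore also gives hardness for apex graphs with one vertex of unbounded degree, which was proved for $K\ge 8$ in~\cite{bodlaender2012}.

\begin{corollary}\label{cor: apex}
Theorem~\ref{thm: main} remains true for graphs $G$ with a vertex $r$ such that $G-r$ is planar and all vertices other than $r$ have degree at most $K$.
\end{corollary}

\myparagraph{Other related work}
Several ingredients of our proof come from earlier reductions. A single vertex of large degree, and parallel subdivided edges, were used in~\cite{otachi2010,bodlaender2012}. Bounding congestion from below by counting edge-disjoint paths to the root is a standard device, used for example in~\cite{luu,atalig-two}, and a form of Equation~\eqref{eqn: path} below appears in~\cite{luu}. Our \emph{stoppers} are an unweighted form of the root-to-clause edges of double weight $1\!:\!(K-1)$ in~\cite{luu}. Three-dimensional matching is a classical source of hardness for partitioning a graph into small connected pieces~\cite{dyer1985}. The way our gadget accepts either one large item or two small ones is reminiscent of the scheduling reductions of Lenstra, Shmoys and Tardos~\cite{lenstra}. What is new here is the gadget and its analysis.

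Later work has developed the hardness of \STC\ in other directions. When $K$ is part of the input, the problem is \NP-hard for graphs of maximum degree~$8$~\cite{lampis} and even~$3$~\cite{atalig-two}, and for proper interval graphs~\cite{otachi2026}. The inapproximability bound of $6/5$ implied by Theorem~\ref{thm: main} has been raised to $2-\varepsilon$~\cite{atalig-sublinear}. Kolman and Tiwary~\cite{kolman} study the relation between \STC\ and partitions into connected parts with one terminal in each, which is also a helpful way to view our construction.

\section{Preliminaries}
\label{sec: preliminaries}

\myparagraph{Cuts and congestion}
All graphs are simple and unweighted. For a subgraph $S$ of a connected graph $G$, let $\partial S$ be the set of edges of $G$ with exactly one endpoint in $S$. If $e$ is an edge of a spanning tree $T$ and $S$ is either component of $T-e$, then the \emph{congestion of $e$} is $|\partial S|$. The \emph{congestion of $T$} is the largest congestion of its edges, and $\stc{G}$ is the least congestion of a spanning tree. Thus \KSTC{K} asks whether $\stc{G}\le K$.

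Degrees are always taken in $G$. An induced path $P$ with $\ell$ vertices spans $\ell-1$ edges, so
\begin{equation}\label{eqn: path}
  |\partial P| \;=\; \sum_{v\in P}\deg(v)-2(\ell-1) \;=\; 2+\sum_{v\in P}\bigl(\deg(v)-2\bigr).
\end{equation}

\myparagraph{Three-dimensional matching}
An instance of 3DM-3 consists of disjoint sets $X,Y,Z$ of equal size and a set of triples $M\subseteq X\times Y\times Z$, such that each element of $X\cup Y\cup Z$ is in at most three triples. The question is whether $M$ contains a \emph{perfect matching}, that is, a set of triples that covers each element exactly once. This problem is \NP-complete~\cite[problem SP1]{garey}.

\section{\NP-completeness proof of \KSTC{K} for all $K\ge 5$}
\label{sec: proof}

Fix $K\ge 5$. Problem \KSTC{K} is in \NP, with the spanning tree as a certificate. To prove hardness, we convert an instance $(X,Y,Z,M)$ of 3DM-3, in polynomial time, into a graph $G$ such that
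\begin{description}
  \item[$(\ast)$] $M$ contains a perfect matching if and only if $\stc{G}\le K$.
\end{description}
The construction has three steps (see Figure~\ref{fig: gadget}).
\begin{itemize}[label=$\circ$]
  \item Take the elements of $X\cup Y\cup Z$ as vertices. For each triple $t=(x,y,z)\in M$, add a path $a_tb_tc_t$ on three new vertices, and the edges $xa_t$, $yb_t$, $zc_t$.
  \item Attach new pendant vertices, called \emph{stoppers}: one to each $c_t$, and to each $x\in X$ as many as are needed to bring its degree to $4$ (so at least one). Call the resulting graph $H$.
  \item Add a \emph{root} $r$. Call the vertices $a_t$, the elements of $Y\cup Z$, and the stoppers \emph{terminals}. Join each terminal to $r$ by \emph{links}, that is, two-edge paths with new midpoints, until its degree is as in the table.
\end{itemize}
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|}\hline
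 & \multicolumn{3}{c||}{terminals} & \multicolumn{2}{c|}{non-terminals of $H$}\\ \hline
 vertex & $a_t$ & $y\in Y$, $z\in Z$ & stopper & \ $x\in X$\ & $b_t$, $c_t$\\ \hline
 degree in $G$ & $K-2$ & $K-1$ & $K$ & $4$ & $3$\\ \hline
\end{tabular}
\end{center}
In $H$, a vertex $a_t$ has two neighbors, an element of $Y\cup Z$ has at most three, and a stopper has one. So every terminal receives at least $K-4\ge 1$ links; this is where we need $K\ge 5$. The graph $G$ is simple and connected.

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\qquad\quad}c}
\gadget{used}{unused} & \gadget{unused}{used}\\
(a) & (b)
\end{tabular}
\caption{The gadget of a triple $t=(x,y,z)$ when $t$ is (a) in the matching and (b) not in the matching. Squares are terminals, empty squares are stoppers, and solid edges are in the tree. Each vertex is marked with its degree in $G$. Links and other gadgets are omitted.}
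\label{fig: gadget}
\end{figure}

Equation~\eqref{eqn: path} explains the choice of degrees. Think of a terminal $v$ as having capacity $K-\deg(v)$, and of a non-terminal $v$ as having size $\deg(v)-2$. Then $a_t$ has room either for $x$ or for both $b_t$ and $c_t$. If it takes $x$, then $b_t$ and $c_t$ must go to $y$ and $z$, filling them up. We now prove the two implications of~$(\ast)$.

\medskip\noindent
$(\Rightarrow)$ Let $M'\subseteq M$ be a perfect matching. Partition the vertices of $H$ into the following induced paths, each starting at its only terminal:
\begin{itemize}[label=$\circ$,noitemsep]
  \item $a_tx$, $yb_t$ and $zc_t$, for each $t=(x,y,z)\in M'$;
  \item $a_tb_tc_t$, for each $t\in M\setminus M'$;
  \item each stopper by itself.
\end{itemize}
By~\eqref{eqn: path}, each of these paths $P$ has $|\partial P|=K$. Connect each path to $r$ by one link of its terminal, and attach the midpoints of all other links to $r$ as leaves. This gives a spanning tree of $G$. Each tree edge separates from $r$ a single midpoint, a subpath of some $P$, or some $P$ extended by a midpoint. Midpoints have degree $2$ and all vertices of $H$ have larger degree, so by~\eqref{eqn: path} the congestion is at most $K$.

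\medskip\noindent
$(\Leftarrow)$ Let $T$ be a spanning tree of $G$ with congestion at most $K$.

\begin{claim}\label{claim: forbidden}
Tree $T$ contains none of the following paths of $H$, where $x\in X$, $y\in Y$, $z\in Z$, and $t,t'$ are distinct triples:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
  \item an edge of $H$ incident to a stopper;
  \item $xa_tb_t$;
  \item $yb_tc_t$ or $b_tc_tz$;
  \item $b_tyb_{t'}$ or $c_tzc_{t'}$.
\end{enumerate}
\end{claim}

\begin{proof}
First, $H$ has no cycle of length less than $6$. Indeed, deleting $X\cup Y\cup Z$ from $H$ leaves a forest, and each element has at most one edge to each tree of this forest. So every cycle of $H$ visits two elements, and distinct elements are at distance at least $3$ in $H$.

Next, give each non-terminal $v$ of $H$ its own adjacent terminal $p(v)$: let $p(b_t)=a_t$, and for $v\in X$ or $v=c_t$ let $p(v)$ be a stopper attached to $v$. The map $p$ is injective.

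Let $P$ be any of the listed paths. It is induced, so~\eqref{eqn: path} and the table give $|\partial P|\ge K+1$. Note also that $P$ never contains $p(v)$ without containing $v$. Extend each edge $uv\in\partial P$, where $u\in P$, to a path from $u$ to $r$:
\begin{itemize}[label=$\circ$,noitemsep]
  \item if $v$ is the midpoint of a link, continue to $r$;
  \item if $v$ is a terminal, continue along one of its links;
  \item otherwise, continue to $p(v)$ and then along one of the links of $p(v)$.
\end{itemize}
These paths are edge-disjoint. To see this, let $N$ be the set of vertices of $H$ that are outside $P$ and adjacent to it. Since $P$ has at most two edges and $H$ has no cycle shorter than $6$, each vertex of $N$ has just one edge to $P$, and no two vertices of $N$ are adjacent. So for a non-terminal $v\in N$ we have $p(v)\notin N$, and also $p(v)\notin P$, as noted above. Since $p$ is injective, the paths of the last two kinds run through distinct vertices of $N$ to distinct terminals outside $P$. The paths of the first kind are distinct links of terminals inside $P$. Hence no edge is used twice.

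Now suppose that $T$ contains $P$, and let $S$ be the component of $T-r$ containing $P$. Each of our paths starts in $S$ and ends outside it, so $|\partial S|\ge|\partial P|\ge K+1$. But $|\partial S|$ is the congestion of the edge of $T$ that joins $S$ to $r$, a contradiction.
\end{proof}

We can now read off a matching. By part~(a) of Claim~\ref{claim: forbidden}, for each $x\in X$ we can select a triple $t=(x,y,z)$ with $xa_t\in T$. Consider such a triple. By~(a) and~(b), the only edges at $b_t$ or $c_t$ that can be in $T$ are $yb_t$, $b_tc_t$ and $c_tz$. If $b_tc_t$ were in $T$ then, as $T$ is connected, so would be one of the other two, contrary to~(c). Therefore $T$ contains both $yb_t$ and $c_tz$. By~(d), no two selected triples share an element of $Y\cup Z$. We have thus selected $|X|$ disjoint triples, and they form a perfect matching. This proves~$(\ast)$ and Theorem~\ref{thm: main}.\qed

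\begin{proof}[Proof of Corollary~\ref{cor: apex}]
Dyer and Frieze~\cite{dyer1986} proved that 3DM-3 remains \NP-complete when the bipartite incidence graph of elements and triples is planar. Identifying each triple $t$ with $b_t$, we obtain $G-r$ from this incidence graph by subdividing edges and repeatedly attaching pendant vertices. So $G-r$ is planar for such instances. All vertices other than $r$ have degree at most $K$ by construction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{atalig-two}
S.~Atalig, M.~Chrobak, C.~D\"urr, P.~Kolman, H.~Luu, J.~Sgall, and G.~Zhu.
Two complexity results on spanning-tree congestion problems.
arXiv:2601.10881, 2026.

\bibitem{atalig-sublinear}
S.~Atalig, M.~Chrobak, P.~Kolman, and H.~R. Tiwary.
Sublinear approximations for spanning tree congestion.
arXiv:2611.06209, 2026.

\bibitem{bodlaender2012}
H.~L. Bodlaender, F.~V. Fomin, P.~A. Golovach, Y.~Otachi, and E.~J. van Leeuwen.
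Parameterized complexity of the spanning tree congestion problem.
\emph{Algorithmica}, 64:85--111, 2012.

\bibitem{dyer1985}
M.~E. Dyer and A.~M. Frieze.
On the complexity of partitioning graphs into connected subgraphs.
\emph{Discrete Applied Mathematics}, 10:139--153, 1985.

\bibitem{dyer1986}
M.~E. Dyer and A.~M. Frieze.
Planar 3DM is NP-complete.
\emph{Journal of Algorithms}, 7:174--184, 1986.

\bibitem{garey}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{kolman}
P.~Kolman and H.~R. Tiwary.
Min-max connected multiway cut.
arXiv:2602.13861, 2026.

\bibitem{lampis}
M.~Lampis, V.~Mitsou, E.~Nemery, Y.~Otachi, M.~Vasilakis, and D.~Vaz.
Parameterized spanning tree congestion.
In \emph{Proc.\ MFCS 2025}, LIPIcs 345, article 65, 2025.

\bibitem{lenstra}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
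Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46:259--271, 1990.

\bibitem{lowenstein}
C.~L\"owenstein.
\emph{In the Complement of a Dominating Set}.
PhD thesis, Technische Universit\"at Ilmenau, 2010.

\bibitem{luu}
H.~Luu and M.~Chrobak.
Better hardness results for the minimum spanning tree congestion problem.
\emph{Algorithmica}, 2025. Preprint: arXiv:2209.08219, 2022.

\bibitem{ostrovskii}
M.~I. Ostrovskii.
Minimal congestion trees.
\emph{Discrete Mathematics}, 285:219--226, 2004.

\bibitem{otachi2026}
Y.~Otachi.
Spanning tree congestion of proper interval graphs.
arXiv:2602.13756, 2026.

\bibitem{otachi2010}
Y.~Otachi, H.~L. Bodlaender, and E.~J. van Leeuwen.
Complexity results for the spanning tree congestion problem.
In \emph{Proc.\ WG 2010}, LNCS 6410, pages 3--14, 2010.

\end{thebibliography}

\end{document}
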